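\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ga}{\gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\tfrac12}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\square$\bigskip}

\begin{document}

\title{A Short Proof of the Feyel--\"Ust\"unel Theorem on Measure
Transportation on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
{\small Consider two probabilities $\rho$ and $\nu$ on an abstract Wiener
space $(W,\mu,H)$, at finite Wasserstein distance for the Cameron--Martin
norm. Feyel and \"Ust\"unel proved that, if the finite dimensional
conditional laws of $\rho$ do not charge sets of codimension one, then the
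optimal coupling is unique and is given by a cyclically monotone map
$T=I_W+\xi$. This map is invertible when $\nu$ has the same property, and for
$\rho=\mu$ the field $\xi$ is the gradient of a $1$-convex function in
$\DD_{2,1}$. We deduce all of this from one inequality, obtained by permuting
conditionally independent samples of an optimal coupling. The proof uses no
duality, no measurable selection and no finite dimensional transport
theorem.}

\section{Introduction}

The problem of Monge \cite{Monge} asks for the cheapest map carrying one
distribution of mass onto another. Kantorovitch \cite{Kan} allowed the mass at
a point to be split. A minimizer then exists by compactness, and what remains
is to show that it does not split the mass after all. For the quadratic cost
on $\R^n$ this was done by Brenier \cite{BRE} and McCann \cite{Mc}, and the
resulting map is the gradient of a convex function.

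Here the underlying space is an abstract Wiener space $(W,\mu,H)$. For
probabilities $\rho,\nu$ on $W$, write $\Sigma(\rho,\nu)$ for the set of their
couplings, and put
$$
J(\beta)=\int_{W\times W}|x-y|_H^2\,d\beta(x,y)\,,\qquad
d_H^2(\rho,\nu)=\inf_{\beta\in\Sigma(\rho,\nu)}J(\beta)\,,
$$
with $|x|_H=\infty$ for $x\notin H$. To minimize $J$ on $\Sigma(\rho,\nu)$ is
the Monge--Kantorovitch problem. To minimize it among the couplings of the
form $(I_W\times T)\rho$ is the Monge problem. The cost is discontinuous and
typically infinite $\rho\otimes\nu$-almost everywhere, so the Euclidean proofs
do not apply.

Feyel and \"Ust\"unel solved both problems in \cite{FU}. Their result has two
parts, with separate proofs. The general part \cite[Theorem 6.1]{FU} is
obtained by disintegrating an optimal coupling along finite dimensional
fibres. A lemma on Borel kernels and a selection theorem on a space of
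measures show that the conditional couplings are optimal, and the Euclidean
theory is then applied to them; this is also the route of
\cite[Chapter 12]{Us}. The Gaussian part \cite[Theorem 4.1]{FU} starts from
the Brenier potentials of the projected measures and their conjugates, and
passes to the limit by weak compactness, uniform integrability and convex
combinations. Another approach through finite dimensional optimal maps, under
hypotheses of finite entropy or quasi-invariance, is found in \cite{Kol,KZ}.
One can also replace the selection argument by the general theorem that
optimal couplings of finite cost are $c$-cyclically monotone \cite{AP,BGMS}.
This moves the work into a duality theorem (that of Kellerer, in
\cite{BGMS}), and it leaves the Sobolev potential to be constructed. We give
a direct proof of both parts.

Section \ref{prelim} fixes the notation and lists the textbook facts on
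Gaussian measures that we need. In Section \ref{exchange} we draw $N$ samples
of an optimal coupling, independently within a common fibre, and rotate their
starting points whenever this lowers the cost. The marginals do not change,
so almost surely it never lowers the cost. The fibres are those of \cite{FU}.
Rerouting along cycles is a classical device \cite{GMc}, and the version
closest to ours is in \cite[Section 2]{BGMS}, where the joint law of the
samples is produced by duality. Our observation is that the conditionally
independent law suffices, because on a fibre the gain is a continuous function
of finitely many coordinates.

Section \ref{general} obtains the map, its uniqueness and its inverse from the
case $N=2$. We use a lemma of Zaj\'{\i}\v{c}ek \cite{Zaj}, whose short proof
is included, and the usual device of taking the midpoint of two minimizers.

Section \ref{gaussian} treats $\rho=\mu$. In \cite{FU} this case comes first,
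and the authors explain that the opposite order would save nothing, since
similar calculations would be needed for the Sobolev regularity. These
calculations can be avoided. The cyclic inequality is affine in $\xi$, and all
the fibres carry the same Gaussian law, so the inequality can be averaged over
the fibres. By Rockafellar's formula \cite{Roc}, the projected conditional
expectations of $\xi$ are then gradients, and they converge to $\xi$ by the
martingale theorem. This averaging is the counterpart, for vector fields, of
the stability of $1$-convexity under conditioning \cite{FU0}. As in \cite{FU},
the potentials are controlled by the Poincar\'e inequality. To our knowledge,
the sampling of Section \ref{exchange} and this averaging have not been used
before to prove the theorem; we claim no novelty for the other steps.

\section{Preliminaries and notations}
\label{prelim}

Throughout, $W$ is a separable Fr\'echet space, $\mu$ is a centred Gaussian
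measure on $W$ with full support, and $H$ is its Cameron--Martin space. The
closed balls of $H$ are compact in $W$. Hence $|\cdot|_H$ is lower
semicontinuous on $W$, and the Borel sets of $H$ are Borel in $W$. From now on
$|\cdot|$ and $(\cdot,\cdot)$ denote the norm and the inner product of $H$.

A {\em regular projection} is a nonzero orthogonal projection $\pi$ of $H$,
with finite dimensional range $F$, which extends continuously to $W$. We put
$\pi^\bot=I_W-\pi$. A sequence $(\pi_n)$ of regular projections, with ranges
$F_n$, is {\em total} if it increases strongly to $I_H$. An orthonormal basis
of $H$ taken in $W^*$ provides such a sequence. Given $\pi$ and a probability
$\rho$ on $W$, we write $\rho_z$ for the regular conditional law of $\pi x$
given $\pi^\bot x=z$. It is a probability on $F$, and ``almost every $z$''
refers to $\pi^\bot\rho$.

The space $\DD_{2,1}$ is the domain of the closure
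$\nabla:L^2(\mu)\to L^2(\mu,H)$ of the gradient on smooth cylindrical
functions. If $g$ is locally Lipschitz on $F$, and $g$ and $|\nabla g|$ are in
$L^2(\pi\mu)$, then cutting off and mollifying shows that
$g\circ\pi\in\DD_{2,1}$, with gradient $(\nabla g)\circ\pi$. We use three
standard facts, cf.\ \cite{Bog}.
\begin{itemize}
\item[(G1)] Under $\mu$, the maps $\pi$ and $\pi^\bot$ are independent, and
$\pi\mu$ is the standard Gaussian measure of $F$. For a total sequence, the
$\sigma$-algebras $\sigma(\pi_n)$ increase and generate the Borel sets up to
$\mu$-null sets.
\item[(G2)] Translations by elements of $H$ preserve the $\mu$-null sets.
\item[(G3)] (Poincar\'e inequality) $E[(f-E[f])^2]\le E[|\nabla f|^2]$ for
$f\in\DD_{2,1}$.
\end{itemize}
Following \cite{FU0}, a measurable function $f$ is {\em $1$-convex} if
$h\mapsto f(\cdot+h)+\half|h|^2$ is convex from $H$ to $L^0(\mu)$, that is, if
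each convexity inequality holds $\mu$-almost surely.

For points $(u_1,v_1),\dots,(u_N,v_N)$ of $F\times F$, put
$$
C_N=\sum_{i=1}^N(v_i,u_{i+1}-u_i)\,,\qquad u_{N+1}=u_1\,.
$$
A set $\Gamma\subset F\times F$ is {\em cyclically monotone} if $C_N\le0$ on
$\Gamma^N$ for every $N$. The case $N=2$ says that $\Gamma$ is
{\em monotone}: $(u_1-u_2,v_1-v_2)\ge0$. For a probability $\theta$ on
$F\times F$,
\begin{equation}
\label{support}
C_N\le0\ \ \theta^{\otimes N}\mbox{-a.e.\ for all }N
\quad\Longrightarrow\quad\supp\theta\mbox{ is cyclically monotone.}
\end{equation}
Indeed $\{C_N>0\}$ is then an open null set, so it misses
$\supp\theta^{\otimes N}=(\supp\theta)^N$.

\section{An exchange inequality}
\label{exchange}

\begin{definition}
A coupling $\ga\in\Sigma(\rho,\nu)$ is optimal if
$J(\ga)=d_H^2(\rho,\nu)<\infty$.
\end{definition}
An optimal coupling exists whenever $d_H(\rho,\nu)<\infty$, because
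$\Sigma(\rho,\nu)$ is weakly compact by Prokhorov's theorem and $J$ is weakly
lower semicontinuous.

\begin{lemma}
\label{exchange-lemma}
Let $\ga\in\Sigma(\rho,\nu)$ be optimal and let $\pi$ be a regular projection.
Denote by $\ga_z$ the conditional law under $\ga$ of $(\pi x,\pi y)$ given
$\pi^\bot x=z$. Then $\supp\ga_z$ is cyclically monotone for almost every $z$.
\end{lemma}
\proof
Fix $N$ and read the indices modulo $N$. Draw $Z$ with law $\pi^\bot\rho$.
Given $Z=z$, draw $(X_1,Y_1),\dots,(X_N,Y_N)$ independently with law
$\ga(\,\cdot\,|\,\pi^\bot x=z)$. Each pair has law $\ga$, so $Y_i-X_i\in H$
almost surely. Put $U_i=\pi X_i$, $V_i=\pi Y_i$ and
$C=\sum_i(V_i,U_{i+1}-U_i)$. Since $\pi^\bot X_j=Z$ for all $j$, we have the
orthogonal decomposition
$$
Y_i-X_j=(V_i-U_j)+\pi^\bot(Y_i-X_i)
$$
in $H$, whose last term does not depend on $j$. Expanding the squares gives
$$
\sum_i|Y_i-X_{i+1}|^2+2C=\sum_i|Y_i-X_i|^2\,.
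$$
Set $X_i'=X_{i+1}$ on the event $\{C>0\}$ and $X_i'=X_i$ elsewhere, and let
$\beta$ be the average of the laws of the $N$ pairs $(X_i',Y_i)$. The $X_i'$
are always a permutation of the $X_i$, so $\beta\in\Sigma(\rho,\nu)$. By the
last identity,
$$
NJ(\beta)+2E[C^+]=NJ(\ga)\,.
$$
As $J(\ga)$ is finite and minimal, $C\le0$ almost surely. Given $Z=z$, the
pairs $(U_i,V_i)$ have joint law $\ga_z^{\otimes N}$. Since there are only
countably many $N$, (\ref{support}) applies to $\ga_z$ for almost every $z$.
\qed

\section{Construction and uniqueness of the transport map}
\label{general}

The next lemma is the finite dimensional case of a result of \cite{Zaj}.

\begin{lemma}
\label{cone-lemma}
Let $\Gamma\subset F\times F$ be monotone, and let $M(\Gamma)$ be the set of
those $u$ for which $(u,v),(u,v')\in\Gamma$ with some $v\ne v'$. Then
$M(\Gamma)$ is contained in a Borel set of Hausdorff dimension at most
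$\dim F-1$.
\end{lemma}
\proof
For $p\ne q$ in a countable dense subset of $F$, let $M_{pq}$ be the set of
those $u$ for which there are $(u,v),(u,v')\in\Gamma$ with $|v-p|$ and
$|v'-q|$ less than $|p-q|/4$. These sets cover $M(\Gamma)$. Given
$u_1,u_2\in M_{pq}$, choose such a $v$ for $u_1$ and such a $v'$ for $u_2$.
Then
$$
0\le(u_1-u_2,v-v')\le(u_1-u_2,p-q)+\half|p-q|\,|u_1-u_2|\,.
$$
Exchanging $u_1$ and $u_2$, we get $|(u_1-u_2,e)|\le\half|u_1-u_2|$, where
$e=(p-q)/|p-q|$. So the orthogonal projection $P$ onto the hyperplane $e^\bot$
of $F$ satisfies $|u_1-u_2|\le2|Pu_1-Pu_2|$ on $M_{pq}$, hence on its closure.
This closure is therefore a Lipschitz image of a subset of $e^\bot$. The union
of these countably many closures is the required set.
\qed

We can now prove Theorem 6.1 of \cite{FU}. For its hypothesis we use the name
introduced in \cite{FU2}.

\begin{definition}
A probability $\rho$ on $W$ is spread if there is a total sequence $(\pi_n)$
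such that, for each $n$ and almost every $z$, the conditional law $\rho_z$ on
$F_n$ vanishes on the Borel sets of Hausdorff dimension at most $\dim F_n-1$.
\end{definition}
Every probability $\rho=L\cdot\mu$ is spread: by (G1), $\rho_z$ has a density
proportional to $L(z+\cdot)$ with respect to $\pi_n\mu$.

\begin{theorem}
\label{general-thm}
Assume that $d_H(\rho,\nu)<\infty$ and that $\rho$ is spread.
\begin{enumerate}
\item[(i)] There is exactly one optimal $\ga\in\Sigma(\rho,\nu)$. It equals
$(I_W\times T)\rho$, where $T=I_W+\xi$ and $\xi:W\to H$ is Borel. The map $T$
is the $\rho$-almost surely unique solution of the Monge problem, and
$d_H^2(\rho,\nu)=\int|\xi|^2d\rho$.
\item[(ii)] For every regular projection $\pi$ and almost every $z$, there is
a Borel set $D_z\subset F$ with $\rho_z(D_z)=1$ such that
\begin{equation}
\label{cyclic}
\sum_{i=1}^N\bigl(u_i+\xi(z+u_i),\,u_{i+1}-u_i\bigr)\le0
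\end{equation}
for all $N$ and all $u_1,\dots,u_N\in D_z$, where $u_{N+1}=u_1$.
\item[(iii)] If $\nu$ is also spread, then $\ga=(S\times I_W)\nu$, where
$S=I_W+\eta$ and $\eta:W\to H$ is Borel and satisfies (ii) relative to $\nu$.
Moreover $S\circ T=I_W$ $\rho$-almost surely, $T\circ S=I_W$ $\nu$-almost
surely, and $d_H^2(\rho,\nu)=\int|\eta|^2d\nu$.
\end{enumerate}
\end{theorem}
\proof
Let $\ga'$ and $\ga''$ be optimal, possibly equal. Then
$\ga=\half(\ga'+\ga'')$ is optimal. Take random variables $X,Y',Y''$ such that
$(X,Y')$ has law $\ga'$, $(X,Y'')$ has law $\ga''$, and $Y',Y''$ are
conditionally independent given $X$. We claim that $Y'=Y''$ almost surely.

Fix $n$ and condition on $\pi_n^\bot X=z$; what follows holds for almost every
$z$. Since $\ga'$ and $\ga''$ have the same first marginal,
$\ga_z=\half(\ga_z'+\ga_z'')$. So both $(\pi_nX,\pi_nY')$ and
$(\pi_nX,\pi_nY'')$ lie in $\supp\ga_z$ with conditional probability one. By
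Lemmas \ref{exchange-lemma} and \ref{cone-lemma} and the hypothesis,
$M(\supp\ga_z)$ is negligible for $\rho_z$, the conditional law of $\pi_nX$.
Hence the event $\{\pi_nY'\ne\pi_nY''\}$ has conditional probability zero.
Integrating in $z$, we find that $\pi_n(Y'-Y'')=0$ almost surely, for every
$n$. As $Y'-Y''\in H$, the claim follows.

Thus $\ga'=\ga''=\ga$. Let $\xi(x)$ be a Borel version of
$E[Y'-X\,|\,X=x]$. The square integrable $H$-valued variables $Y'-X$ and
$Y''-X$ are independent and identically distributed given $X$, so
$$
2E\bigl[|Y'-X-\xi(X)|^2\bigr]=E\bigl[|Y'-Y''|^2\bigr]=0\,.
$$
Therefore $\ga=(I_W\times T)\rho$. Any map $T'$ with $T'\rho=\nu$ defines a
coupling $(I_W\times T')\rho$. This coupling costs more than $\ga$ unless it
equals $\ga$, that is, unless $T'=T$ almost surely. This proves (i).

For almost every $z$, the measure $\ga_z$ is the image of $\rho_z$ under
$u\mapsto(u,u+\pi\xi(z+u))$. Let $D_z$ be the inverse image of $\supp\ga_z$
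under this map. Lemma \ref{exchange-lemma} gives (\ref{cyclic}) with $\pi\xi$
in place of $\xi$, and this is the same inequality because
$u_{i+1}-u_i\in F$. This proves (ii).

For (iii), apply (i) and (ii) to the pair $(\nu,\rho)$. The cost is symmetric,
so $\ga=(S\times I_W)\nu$. Then $y=T(x)$ and $x=S(y)$ both hold $\ga$-almost
surely, whence $S(T(x))=x$ and $T(S(y))=y$.
\qed

\begin{remark}{\rm
In the arXiv text of \cite[Theorem 6.1]{FU}, inequality (\ref{cyclic}) is
printed with $\xi(z+u_i)$ in place of $u_i+\xi(z+u_i)$. That is a misprint, as
$T(x)=x/2$ on $\R$ shows; the restatement in \cite{FU2} has the form above.
The restriction to a set $D_z$ of full measure is implicit there and is
needed: the optimal map from the uniform law on $(0,1)$ to a Gaussian law has
no finite monotone extension to $\R$.}
\end{remark}

\section{Construction of the potential in the Gaussian case}
\label{gaussian}

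We need Rockafellar's construction \cite{Roc} in the following form.

\begin{lemma}
\label{potential-lemma}
Let $\pi$ be a regular projection, $m=\pi\mu$ and $\zeta\in L^2(m,F)$. Suppose
that, for every $N$,
$$
\sum_{i=1}^N\bigl(u_i+\zeta(u_i),\,u_{i+1}-u_i\bigr)\le0
\qquad m^{\otimes N}\mbox{-almost everywhere,}
$$
where $u_{N+1}=u_1$. Then $\zeta\circ\pi=\nabla f$ for some $1$-convex
$f\in\DD_{2,1}$.
\end{lemma}
\proof
Let $\Gamma$ be the support of the image of $m$ under
$u\mapsto(u,u+\zeta(u))$. It is cyclically monotone by (\ref{support}). Fix
$(u_0,v_0)\in\Gamma$ and define
$$
\Phi(u)=\sup\Bigl\{\sum_{i=0}^k(v_i,u_{i+1}-u_i):\
k\ge0,\ (u_i,v_i)\in\Gamma\ (1\le i\le k),\ u_{k+1}=u\Bigr\}\,.
$$
This is a supremum of affine functions, and $\Phi(u_0)=0$ by cyclic
monotonicity. Appending a point $(u,v)\in\Gamma$ to a chain gives
\begin{equation}
\label{subgradient}
\Phi(w)\ge\Phi(u)+(v,w-u)\qquad\mbox{for all }w\in F\,.
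\end{equation}
With $w=u_0$ we see that the convex set $\{\Phi<\infty\}$ has full measure, so
it is all of $F$. Hence $\Phi$ is locally Lipschitz and almost everywhere
differentiable. By (\ref{subgradient}), the function $g=\Phi-\half|\cdot|^2$
satisfies $\nabla g=\zeta$ almost everywhere.

Applying (G3) to the truncations $\max(-k,\min(g,k))$, and then Fatou's lemma,
we get
$$
\iint\bigl(g(u)-g(w)\bigr)^2dm(u)\,dm(w)\le2\int|\zeta|^2dm\,.
$$
So $g-g(w)\in L^2(m)$ for some $w$. Thus $f=g\circ\pi$ belongs to $\DD_{2,1}$
and $\nabla f=\zeta\circ\pi$. Finally, for every $x\in W$,
$$
f(x+h)+\half|h|^2=\Phi(\pi x+\pi h)+\half|\pi^\bot h|^2-(\pi x,h)
-\half|\pi x|^2
$$
is a convex function of $h\in H$.
\qed

The next result contains Theorem 4.1 of \cite{FU}, where $\nu\ll\mu$ is
assumed from the start.

\begin{theorem}
\label{gaussian-thm}
Let $\nu$ be any probability on $W$ with $d_H(\mu,\nu)<\infty$. There is a
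$1$-convex $\phi\in\DD_{2,1}$, unique up to an additive constant, such that
$T=I_W+\nabla\phi$ solves the Monge problem from $\mu$ to $\nu$. The map $T$
is the only solution, and $(I_W\times T)\mu$ is the only optimal coupling. If
$\nu$ is spread, in particular if $\nu\ll\mu$, there is a Borel map $S$ with
$S\nu=\mu$ such that $S\circ T=I_W$ $\mu$-almost surely and $T\circ S=I_W$
$\nu$-almost surely.
\end{theorem}
\proof
Theorem \ref{general-thm} applies with $\rho=\mu$ and gives
$\xi\in L^2(\mu,H)$. By (G3), a function in $\DD_{2,1}$ is determined up to a
constant by its gradient. So it only remains to show that $\xi=\nabla\phi$ for
some $1$-convex $\phi\in\DD_{2,1}$.

Let $(\pi_n)$ be total, put $\mu_n=\pi_n\mu$, and define, for $\mu_n$-almost
every $u\in F_n$,
$$
\zeta_n(u)=\int\pi_n\xi(z+u)\,d(\pi_n^\bot\mu)(z)\,.
$$
By (G1), $\zeta_n\circ\pi_n=\pi_nE[\xi\,|\,\sigma(\pi_n)]$. Hence, in the norm
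of $L^2(\mu,H)$,
$$
\|\zeta_n\circ\pi_n-\xi\|\le\|E[\xi\,|\,\sigma(\pi_n)]-\xi\|
+\|\pi_n\xi-\xi\|\longrightarrow0
$$
by martingale convergence and dominated convergence.

Again by (G1), the conditional law of $\pi_nx$ given $\pi_n^\bot x=z$ is
$\mu_n$, whatever $z$ is. By Fubini's theorem, for
$\mu_n^{\otimes N}$-almost every $(u_1,\dots,u_N)$, inequality (\ref{cyclic})
therefore holds for almost every $z$. Integrating it in $z$ gives the
hypothesis of Lemma \ref{potential-lemma} for $\zeta_n$. So
$\zeta_n\circ\pi_n=\nabla\phi_n$ for a $1$-convex $\phi_n\in\DD_{2,1}$, and we
may take $E[\phi_n]=0$.

The gradients $\nabla\phi_n$ converge to $\xi$, so by (G3) the sequence
$(\phi_n)$ is Cauchy in $L^2(\mu)$. Since $\nabla$ is closed, its limit $\phi$
is in $\DD_{2,1}$ and $\nabla\phi=\xi$. Along a subsequence $\phi_n\to\phi$
almost surely, and then, by (G2), $\phi_n(\cdot+h)\to\phi(\cdot+h)$ almost
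surely for each $h\in H$. Each convexity inequality passes to the limit, so
$\phi$ is $1$-convex.
\qed

\begin{remark}{\rm
The statement in \cite{FU} mentions $\nu=L\cdot\mu$ with $E[L\log L]<\infty$
as an example where $d_H(\mu,\nu)<\infty$. We recall why. By Talagrand's
inequality \cite{Tal}, for any probability density $\ell$ with respect to
$\mu_n$, there is a pair $(U,V)$ with marginals $\mu_n$ and $\ell\cdot\mu_n$
such that $E[|U-V|^2]\le2\int\ell\log\ell\,d\mu_n$. Take
$\ell\circ\pi_n=L_n=E[L\,|\,\sigma(\pi_n)]$, and add to $U$ and $V$ the same
independent variable of law $\pi_n^\bot\mu$. This couples $\mu$ and
$L_n\cdot\mu$ at a cost of at most $2E[L\log L]$, by Jensen's inequality.
Since $L_n\to L$ in $L^1(\mu)$, these couplings are tight and their cluster
points lie in $\Sigma(\mu,\nu)$. Lower semicontinuity gives
$d_H^2(\mu,\nu)\le2E[L\log L]$.}
\end{remark}

\begin{remark}{\rm
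Our $\phi_n$ are not in general the Brenier potentials of the projected
measures. The convergence of those potentials, and the existence of a dual
potential, are obtained in the course of the proof in \cite{FU}. They are not
part of the two statements proved here, and our argument neither uses nor
reproves them.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
L. Ambrosio and A. Pratelli: ``Existence and stability results in the $L^1$
theory of optimal transportation''. Lecture Notes in Math. {\bf 1813},
123--160. Springer, 2003.

\bibitem{BGMS}
M. Beiglb\"ock, M. Goldstern, G. Maresch and W. Schachermayer: ``Optimal and
better transport plans''. J. Funct. Anal. {\bf 256}, 1907--1927, 2009.
arXiv:0802.0646.

\bibitem{Bog}
V. I. Bogachev: {\sl Gaussian Measures}. Amer. Math. Soc., 1998.

\bibitem{BRE}
Y. Brenier: ``Polar factorization and monotone rearrangement of vector-valued
functions''. Comm. Pure Appl. Math. {\bf 44}, 375--417, 1991.

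\bibitem{FU0}
D. Feyel and A. S. \"Ust\"unel: ``The notion of convexity and concavity on
Wiener space''. J. Funct. Anal. {\bf 176}, 400--428, 2000.

\bibitem{FU}
D. Feyel and A. S. \"Ust\"unel: ``Monge-Kantorovitch measure transportation
and Monge-Amp\`ere equation on Wiener space''. Probab. Theory Related Fields
{\bf 128}, 347--385, 2004. Numbering as in arXiv:math/0306323.

\bibitem{FU2}
D. Feyel and A. S. \"Ust\"unel: ``Solution of the Monge-Amp\`ere equation on
Wiener space for log-concave measures''. arXiv:math/0403497, 2004.

\bibitem{GMc}
W. Gangbo and R. J. McCann: ``The geometry of optimal transportation''. Acta
Math. {\bf 177}, 113--161, 1996.

\bibitem{Kan}
L. V. Kantorovitch: ``On the transfer of masses''. Dokl. Akad. Nauk SSSR
{\bf 37}, 227--229, 1942.

\bibitem{Kol}
A. V. Kolesnikov: ``Convexity inequalities and optimal transport of
infinite-dimensional measures''. J. Math. Pures Appl. {\bf 83}, 1373--1404,
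2004.

\bibitem{KZ}
A. V. Kolesnikov and D. A. Zaev: ``Optimal transportation of processes with
infinite Kantorovich distance. Independence and symmetry''. arXiv:1303.7255.

\bibitem{Mc}
R. J. McCann: ``Existence and uniqueness of monotone measure-preserving
maps''. Duke Math. J. {\bf 80}, 309--323, 1995.

\bibitem{Monge}
G. Monge: ``M\'emoire sur la th\'eorie des d\'eblais et des remblais''.
Histoire de l'Acad\'emie Royale des Sciences, Paris, 1781.

\bibitem{Roc}
R. T. Rockafellar: ``Characterization of the subdifferentials of convex
functions''. Pacific J. Math. {\bf 17}, 497--510, 1966.

\bibitem{Tal}
M. Talagrand: ``Transportation cost for Gaussian and other product measures''.
Geom. Funct. Anal. {\bf 6}, 587--600, 1996.

\bibitem{Us}
A. S. \"Ust\"unel: {\sl Analysis on Wiener Space and Applications}.
arXiv:1003.1649, 2010.

\bibitem{Zaj}
L. Zaj\'{\i}\v{c}ek: ``On the points of multiplicity of monotone operators''.
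Comment. Math. Univ. Carolinae {\bf 19}, 179--189, 1978.

\end{thebibliography}
\end{document}
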